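\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Max}{\mathsf{Max}}
\newcommand{\Av}{\mathsf{Av}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}

\title{Optimal distance labels for almost all trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of giving a short binary label to each vertex of a tree so that the distance between two vertices can be read from their labels alone. When every tree with $n$ vertices must be handled, the optimal length is known to be $(\frac14+o(1))\log_2^2 n$. We solve the problem for almost all trees, labelled or unlabelled: the optimal length is then $(\frac{\ln 2}{8}+o(1))\log_2^2 n$. The same constant holds for every size-conditioned critical Galton--Watson tree with finite variance, and we compute its analogue in the stable domains of attraction with index in $(1,2)$. In the finite variance case we also show that the optimal \emph{average} length of a label is $(\frac{\ln 2}{4\pi}+o(1))\log_2^2 n$. The proofs use an entropy inequality on binary trees and a real-valued variant of the Horton--Strahler number.
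\end{abstract}

\section{Introduction}

\subsection{Distance labels on trees}

A distance labelling stores the metric of a graph in a distributed way. Each vertex receives a binary word, and a decoder, which does not know the graph, must compute the distance between two vertices from their two words. One asks how short the words can be for a given class of graphs. We begin with what is known for trees. Throughout, $\log$ is the logarithm in base $2$ and $\ln$ the natural one.

Peleg \cite{Peleg} showed that $O(\log^2 n)$ bits suffice for the class of all trees with $n$ vertices. Gavoille, Peleg, P\'erennes \& Raz \cite{GPPR} proved that $\frac18\log^2 n-O(\log n)$ bits are needed, and Alstrup, G{\o}rtz, Halvorsen \& Porat \cite{AGHP} placed the leading constant between $\frac14$ and $\frac12$. The gap was closed by Freedman, Gawrychowski, Nicholson \& Weimann \cite{FGNW}, who constructed labels with $(\frac14+o(1))\log^2 n$ bits.

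These are worst-case results. The lower bounds come from special families of subdivided complete binary trees, which form a negligible proportion of all trees, and a decoder which only has to work for \emph{most} trees may ignore them. To our knowledge the problem for typical trees has remained open, even for the order of magnitude: we know of no earlier lower bound of larger order than $\log n$, the number of bits needed to make the labels distinct. We determine here the order and the leading constant.

\subsection{Notation and main result}

A \emph{decoder} is an arbitrary function $f$ which maps pairs of binary words to integers. An \emph{$f$-labelling} of a tree $t$ is a family of binary words $(\omega(v);v\in t)$ such that $f(\omega(u),\omega(v))$ is the graph distance between $u$ and $v$ for all $u,v\in t$. Let $L_f(t)$ be the minimum over such labellings of the length of the longest word, with $L_f(t)=\infty$ if there is none. For a random tree $\tau$ and $p\in(0,1)$, we set
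\[\Max_p(\tau)=\min\left\{b : \text{there is a decoder $f$ such that } \P(L_f(\tau)\le b)\ge p\right\}.\]
The decoder may thus be adapted to the law of $\tau$, and each label may depend on the whole tree.

Let $\mu$ be a probability measure on $\{0,1,2,\dots\}$ such that
\begin{equation}\label{H}\tag{\textbf{H}}
\begin{gathered}
\text{$\mu$ has mean $1$, $\mu(0)>0$, and $\mu$ lies in the domain}\\
\text{of attraction of a stable law with index $\alpha\in(1,2]$.}
\end{gathered}
\end{equation}
Every law with mean $1$ and finite positive variance satisfies \eqref{H} with $\alpha=2$. We denote by $T$ a Galton--Watson tree with offspring distribution $\mu$ and by $T_n$ this tree conditioned to have $n$ vertices. Limits are taken along the values of $n$ for which the conditioning makes sense. Set
\[\kappa_2=\frac18\qquad\text{and}\qquad \kappa_\alpha=\frac{(\alpha-1)(2-\alpha)}{4\alpha^2\ln\frac{\alpha}{2\alpha-2}}\quad\text{for } 1<\alpha<2.\]

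\begin{thm}\label{thm:max}
Under \eqref{H}, for every $p\in(0,1)$, we have as $n\to\infty$,
\[\Max_p(T_n)\sim\kappa_\alpha\ln n\,\log n.\]
\end{thm}

The constant does not depend on $p$. We shall see in fact that slightly longer labels handle $T_n$ with probability tending to one, whereas slightly shorter ones do so with probability at most $\exp(-n^c)$ for some $c>0$. The theorem applies to the usual meanings of ``almost all trees''.

\begin{cor}\label{cor:uniform}
Let $\tau_n$ be uniformly distributed over the labelled trees, the plane trees, the binary plane trees, or the unlabelled (rooted or unrooted) trees with $n$ vertices. For every $p\in(0,1)$,
\[\Max_p(\tau_n)\sim\frac{\ln 2}{8}\log^2 n.\]
\end{cor}

Here $(\ln 2)/8=0.0866\ldots$, to be compared with the worst-case constant $0.25$.

\subsection{The average length of the labels}

One may care about the total memory used by the labels rather than about the longest one. Let $\overline L_f(t)$ be the minimum over the $f$-labellings of $t$ of the mean length of the words, and set
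\[\Av(\tau)=\inf_f\E\left[\overline L_f(\tau)\right].\]

\begin{thm}\label{thm:av}
If $\mu$ has mean $1$ and variance $\sigma^2\in(0,\infty)$, then as $n\to\infty$,
\[\Av(T_n)\sim\frac{1}{4\pi}\ln n\,\log n=\frac{\ln 2}{4\pi}\log^2 n.\]
\end{thm}

The two optimal lengths are therefore in the ratio $2/\pi$. The upper bound in Theorem \ref{thm:av} is reached by a standard labelling based on heavy paths. The point is that no other labelling does better.

\subsection{Approach and outline}

Computing distances in a rooted tree amounts to computing depths of last common ancestors. The idea behind \cite{FGNW} is that the bits of the depth of a branch-point can be divided between its two sides. Suppose that this depth counts for one unit, and that the labels on the two sides already have lengths $a\ge b$. The best division leads to labels of length $\max\{a,(a+b+1)/2\}$. Iterating this rule defines what we call the \emph{sharing number} of a tree. The rule $\max\{a,b+1\}$ would give the Horton--Strahler number, which was studied for uniform binary trees by Flajolet, Raoult \& Vuillemin \cite{FRV} and Kemp \cite{Kemp}, and for $T_n$ by Brandenberger, Devroye \& Reddad \cite{BDR} and Khanfir \cite{Khanfir}.

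Let us explain informally the constant $1/8$. With finite variance, a typical subtree with $m$ vertices has sharing number about $\frac12\ln m$, and a depth in this subtree takes about $\frac12\log m$ bits. Summing over the scales gives $\int_1^n\frac12\log m\;\dd(\frac12\ln m)=\frac18\ln n\log n$.

For the lower bounds, we recast the counting argument of \cite{GPPR}, which treats a pair of labels as a single label, as an entropy inequality on an arbitrary binary tree. Optimising it over the binary subtrees of a given tree produces exactly the sharing number, which is why the two bounds match. The independent edge-lengths to which we apply it are obtained by iterating the hereditary reduction of Duquesne \& Winkel \cite{DW}. We do not address the second-order terms, nor the average length when the variance is infinite.

Section \ref{sec:trees} collects the facts on Galton--Watson trees that we need. In Section \ref{sec:sharing} we study the sharing number and reduce Theorem \ref{thm:max} to two propositions, which are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Theorem \ref{thm:av} is proved in Section \ref{sec:av}, apart from two estimates postponed to Appendix \ref{sec:app}, and Corollary \ref{cor:uniform} in Section \ref{sec:uniform}. The letters $c$ and $C$ denote positive constants which do not depend on $n$ and may change from line to line.

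\section{Galton--Watson trees and their reductions}\label{sec:trees}

\subsection{Plane trees and random walks}

Our trees are finite, rooted and ordered. We write $|t|$ for the number of vertices of $t$, $|v|$ for the depth of a vertex $v$, and $t_v$ for the \emph{fringe subtree} formed by its descendants. A vertex counts among its own ancestors and descendants. If $u\wedge v$ is the last common ancestor of $u$ and $v$, then their distance is
\begin{equation}\label{eq:dist}
|u|+|v|-2|u\wedge v|.
\end{equation}

The \emph{code} of a tree is the list of the numbers of children of its vertices in depth-first order. Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with law $\mu$ and let $W_n=\sum_{i\le n}(\xi_i-1)$. We use two classical facts, see e.g.\ \cite{Jsurvey}. First, $(\xi_i)_{i\ge1}$ is the concatenation of the codes of independent copies of $T$, the $k$-th of which ends when $W$ first hits $-k$. Second, a uniform cyclic shift of the code of $T_n$ has the law of $(\xi_1,\dots,\xi_n)$ conditioned on $W_n=-1$. The factors of this cyclic word which are codes of trees are the codes of the fringe subtrees. Hence, for every tree $t$ with $|t|\le n$,
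\begin{equation}\label{eq:fringe}
\E\left[\#\{v : (T_n)_v=t\}\right]=n\,\P(T=t)\,\frac{\P(W_{n-|t|}=0)}{\P(W_n=-1)}.
\end{equation}

Under \eqref{H}, there is a regularly varying sequence $a_n=n^{1/\alpha+o(1)}$ such that $W_n/a_n$ converges in law to a stable variable, whose density is positive on the whole line. The local limit theorem \cite[Theorem 4.2.1]{IL} gives
\begin{equation}\label{eq:llt}
\max_k\P(W_m=k)\le C/a_m\quad\text{for all } m\ge1,\qquad\text{and}\qquad\P(W_n=-1)\ge c/a_n.
\end{equation}
Let $\varphi$ be the generating function of $\mu$ and set $\psi(u)=\varphi(1-u)-(1-u)$, so that $\psi'(u)=1-\varphi'(1-u)$ is increasing. By \cite[Theorems 1.7.2, 8.1.6 and 8.3.1]{BGT},
\begin{equation}\label{eq:rv}
\psi\text{ is regularly varying at $0$ with index $\alpha$},\qquad u\psi'(u)\sim\alpha\psi(u)\quad\text{as }u\to0.
\end{equation}

\subsection{Hereditary reduction}

A set $A$ of trees is \emph{hereditary} if $t\in A$ as soon as some fringe subtree of $t$ is in $A$. A tree of $A$ is \emph{minimal} if none of its proper fringe subtrees is in $A$. For $t\in A$, the set $t^A=\{v : t_v\in A\}$ is a subtree which contains the root. The \emph{reduced tree} $R_A(t)$ consists of the vertices of $t^A$ which do not have exactly one child in $t^A$, with the induced genealogy and order. The \emph{chain} of $w\in R_A(t)$ is the set of its ancestors in $t$ which lie strictly below its parent in $R_A(t)$, or of all its ancestors if $w$ is the root of $R_A(t)$. The chains partition $t^A$. We let $\ell_w\ge1$ be the number of vertices in the chain of $w$.

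The next lemma is a discrete form of a result of Duquesne \& Winkel \cite{DW}; see also Kovchegov, Xu \& Zaliapin \cite{KXZ}.

\begin{lem}\label{lem:red}
Let $A$ be hereditary with $u=\P(T\in A)>0$, and condition on $T\in A$. Then $R_A(T)$ is a Galton--Watson tree whose offspring law $\pi_u$ has generating function
\[s\mapsto s+\frac{\psi(u(1-s))}{u\psi'(u)}.\]
Given $R_A(T)$, the lengths $\ell_w$ of its vertices and the trees $T_w$ at its leaves are all independent. The former are geometric on $\{1,2,\dots\}$ with success probability $\psi'(u)$, and the latter are distributed as $T$ conditioned to be minimal in $A$.
\end{lem}

\begin{proof}
Let $N$ count the children $v$ of the root with $T_v\in A$. Without conditioning, $N$ has generating function $\varphi(1-u+us)$, and $N\ge1$ implies $T\in A$. Its generating function given $T\in A$ is therefore
\[\frac{\varphi(1-u+us)-(1-u)}{u}=s+\frac{\psi(u(1-s))}{u}.\]
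Given $N=k\ge1$, the $k$ subtrees are independent copies of $T$ conditioned to lie in $A$, whereas $\{T\in A,N=0\}$ is the event that $T$ is minimal. So $T^A$ is a Galton--Watson tree with independent minimal trees at its leaves. A vertex has one child in $T^A$ with probability $1-\psi'(u)$, and the claims follow by contracting the chains.
\end{proof}

The law $\pi_u$ has mean $1$ and no mass at $1$, so $\pi_u(0)\ge1/2$. By \eqref{eq:rv}, it converges as $u\to0$ to the critical law with generating function
\[\varphi_\alpha(s)=s+(1-s)^\alpha/\alpha.\]
We denote by $R^{(\alpha)}$ a Galton--Watson tree with this limiting offspring law.

\section{The sharing number}\label{sec:sharing}

\subsection{Definition and duality}

Given finitely many non-negative numbers, of which $a\ge b$ are the two largest, set
\[\Phi=\max\left\{a,\frac{a+b+1}{2}\right\}.\]
We set $\Phi=a$ if there is only one number and $\Phi=0$ if there is none. The function $\Phi$ is non-decreasing in each argument. The \emph{sharing number} $\St(t)$ is defined recursively by applying $\Phi$ to the numbers $\St(t_v)$, where $v$ runs over the children of the root.

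For a vertex $v$ with parent $w$, we call $\theta_v=\St(t_w)-\St(t_v)\ge0$ the \emph{share} of $v$. By construction,
\begin{equation}\label{eq:shares}
\begin{gathered}
\theta_v+\theta_{v'}\ge1\text{ for any two distinct siblings $v$ and $v'$,}\\
\text{and the shares along any ancestral line sum to at most $\St(t)$.}
\end{gathered}
\end{equation}
This is what the upper bound uses. The lower bound uses a dual description. A non-empty set $Y$ of leaves of $t$ is \emph{binary} if each vertex has at most two children with a descendant in $Y$. The elements of $Y$ and the vertices with exactly two such children then form a binary tree $B(Y)$. We write $g(w)$ for the depth of $w$ in this binary tree.

\begin{lem}\label{lem:dual}
Every tree $t$ has a binary set of leaves $Y$ such that
\[\sum_{w\text{ internal in }B(Y)}2^{-g(w)-1}=\St(t).\]
\end{lem}

\begin{proof}
We argue by induction, the one-vertex tree being trivial. If $\St(t)=\St(t_v)$ for a child $v$ of the root, take the set found in $t_v$. Otherwise $\St(t)=\frac12+\frac12\St(t_v)+\frac12\St(t_{v'})$ for two children $v\ne v'$, and we take the union of their sets.
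\end{proof}

\subsection{The tail of the sharing number}

Define $\lambda>0$ by
\begin{equation}\label{eq:lambda}
\int_0^{\lambda/2}\e^{-(2-\alpha)y}\,\dd y=\frac1\alpha.
\end{equation}
Thus $\lambda=1$ if $\alpha=2$ and $\lambda=\frac{2}{2-\alpha}\ln\frac{\alpha}{2\alpha-2}$ otherwise. In both cases,
\begin{equation}\label{eq:kappa}
\kappa_\alpha=\frac{\alpha-1}{2\alpha^2\lambda}.
\end{equation}

\begin{lem}\label{lem:tail}
For every $x\ge0$, we have $\e^{-\lambda(x+1)}\le\P(\St(R^{(\alpha)})>x)\le\e^{-\lambda x}$.
\end{lem}

We feed the recursion with exponential variables. A related device was used by Khanfir \cite{Khanfir2} for the Horton--Strahler number.

\begin{proof}
Let $X$ be exponential with rate $\lambda$ and put $u(y)=\P(X>y)=\min\{1,\e^{-\lambda y}\}$. Take a random number of independent copies of $X$, this number having generating function $\varphi_\alpha$, and let $X'$ be the result of applying $\Phi$ to them. Fix $x\ge0$. The largest copy exceeds $x$ with probability
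\[1-\varphi_\alpha(1-u(x))=\e^{-\lambda x}-\e^{-\alpha\lambda x}/\alpha.\]
Otherwise, $X'>x$ if and only if the largest copy equals $x-s$ with $0\le s<1/2$ and the second one exceeds $x-1+s$. For $a>0$ and $y\le a$, the probability that the largest copy lies in $\dd a$ and all the others are at most $y$ is
\[\lambda\e^{-\lambda a}\varphi_\alpha'(1-u(y))\,\dd a=\lambda\e^{-\lambda a}\left(1-u(y)^{\alpha-1}\right)\dd a.\]
Consequently,
\[\P(X'>x)=\e^{-\lambda x}-\frac{\e^{-\alpha\lambda x}}{\alpha}+\int_0^{\min\{x,1/2\}}\lambda\e^{-\lambda(x-s)}\left(u(x-1+s)^{\alpha-1}-u(x-s)^{\alpha-1}\right)\dd s.\]
The last integral is at most $\e^{-\alpha\lambda x}I$, with equality when $x\ge1$, where
\[I=\int_0^{1/2}\lambda\e^{\lambda s}\left(\e^{(\alpha-1)\lambda(1-s)}-\e^{(\alpha-1)\lambda s}\right)\dd s=\e^{\alpha\lambda/2}\int_0^{\lambda/2}\e^{-(2-\alpha)y}\,\dd y-\frac{\e^{\alpha\lambda/2}-1}{\alpha}.\]
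By \eqref{eq:lambda}, $I=1/\alpha$. Hence $X'\le X\le\max\{X',1\}$ in the stochastic order.

Now place independent copies of $X$ on the vertices of $R^{(\alpha)}$ at depth $k$ and compute a value at each vertex of smaller depth by the rule $\Phi$. By induction, the value at the root is stochastically at most $X$, and it equals $\St(R^{(\alpha)})$ if the height is less than $k$. With the rule $\max\{\Phi,1\}$ instead, the value at the root is stochastically at least $X$, and it equals $\St(R^{(\alpha)})+1$ if the height is less than $k$. Since $R^{(\alpha)}$ is almost surely finite, we conclude by letting $k\to\infty$.
\end{proof}

\subsection{Stages and the two main bounds}\label{sec:stages}

Fix $x\ge2$ and $K\in\{1,2,\dots\}\cup\{\infty\}$, and set
\[D=\{t : \St(t)>x\text{ or }|t|>K\}\qquad\text{and}\qquad\Lambda=-\ln\P(R^{(\alpha)}\in D)\in(0,\infty).\]
The set $D$ is hereditary and does not contain the one-vertex tree. Let $A_0$ be the set of all trees and, writing $R_j$ for $R_{A_j}$, let
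\[A_{j+1}=\{t\in A_j : R_j(t)\in D\}.\]
Each $A_j$ is hereditary, by induction: if $t_v\in A_{j+1}$, then $t\in A_j$ and $R_j(t_v)$ is a fringe subtree of $R_j(t)$. A tree of $A_{j+1}$ has two disjoint fringe subtrees in $A_j$, so a tree of $A_j$ has at least $2^j$ vertices. The \emph{stage} of a vertex $v$ of $t$ is the largest $j$ such that $t_v\in A_j$. Finally, set
\[u_j=\P(T\in A_j)\qquad\text{and}\qquad c_j=-\ln\psi'(u_j).\]
The sequence $(c_j)_{j\ge0}$ is non-negative and non-decreasing.

\begin{lem}\label{lem:stages}
Fix $s>0$ and let $J=\lfloor s\ln n/\Lambda\rfloor$. As $n\to\infty$,
\[u_J=n^{-s+o(1)}\qquad\text{and}\qquad\sum_{j<J}c_j\sim\sum_{j\le J+1}c_j\sim\frac{(\alpha-1)s^2}{2\Lambda}\ln^2n.\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:red}, $u_{j+1}/u_j$ is the probability that a Galton--Watson tree with offspring law $\pi_{u_j}$ lies in $D$. It is positive, because a complete $k$-ary tree of height $h$ has sharing number $h/2$ for every $k\ge2$. It is at most $1-\pi_{u_j}(0)\le1/2$, so $u_j\to0$. The probability of each finite tree then converges to its probability under the law of $R^{(\alpha)}$, and Scheff\'e's lemma gives $u_{j+1}/u_j\to\e^{-\Lambda}$. Hence $\ln u_j\sim-\Lambda j$ and, by \eqref{eq:rv}, $c_j\sim(\alpha-1)\Lambda j$.
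\end{proof}

We shall derive the next two results from this decomposition, with $K$ finite for the first one and $K=\infty$ for the second one.

\begin{prop}\label{prop:upper}
Assume \eqref{H} and let $\kappa>\kappa_\alpha$. There are decoders $f_n$ such that
\[\P\left(L_{f_n}(T_n)\le\kappa\ln n\log n\right)\to1.\]
\end{prop}

\begin{prop}\label{prop:lower}
Assume \eqref{H} and let $0<\kappa<\kappa_\alpha$. There exists $c>0$ such that for all large $n$ and every decoder $f$,
\[\P\left(L_f(T_n)\le\kappa\ln n\log n\right)\le\exp(-n^c).\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:max}]
For large $n$, the ratio $\Max_p(T_n)/(\ln n\log n)$ is at most any given $\kappa>\kappa_\alpha$ by Proposition \ref{prop:upper}, and at least any given $\kappa<\kappa_\alpha$ by Proposition \ref{prop:lower}.
\end{proof}

\section{Construction of the labels}\label{sec:upper}

In this section $K$ is finite. A \emph{block} of a tree $t$ is a connected component of the set of vertices with a given stage. If a block has stage $j$ and $z$ is its vertex closest to the root, then $t_z\in A_j\setminus A_{j+1}$ and the block is $(t_z)^{A_j}$. Its reduced tree $R_j(t_z)$ is not in $D$, so it has at most $K$ vertices and sharing number at most $x$.

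\subsection{A deterministic scheme}

A branch-point may have more than two children, and any two of them must be able to recover its depth. We achieve this with the Chinese remainder theorem, as in secret sharing \cite{Mignotte}.

\begin{lem}\label{lem:scheme}
There is a constant $C=C(K)$ and, for every $n$, a decoder $f_n$ with the following property. If $t$ has $n$ vertices, its root has stage at most $J$, and its blocks of stage $j$ have height less than an integer $h_j\ge1$ for each $j\le J$, then
\[L_{f_n}(t)\le x\sum_{j\le J}\log h_j+(J+1)(4\log n+C).\]
\end{lem}

\begin{proof}
Number the vertices from $1$ to $n$. Consider a block with top vertex $z$, height $h-1$ and reduced tree $R$. To the non-root vertices $r$ of $R$, with shares $\theta_r$, we assign distinct primes $p_r$ such that
\[h^{\theta_r}\le p_r\le2^{K+1}h^{\theta_r}.\]
This is possible by Bertrand's postulate, and we do it by a rule which depends only on $R$ and $h$.

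Let $v\in t$ have an ancestor in this block, and let $v^\circ$ be the last such ancestor. The \emph{record} of $v$ for the block consists of:
\begin{enumerate}
\item the number of $z$ and the three integers $h$, $|z|$ and $|v^\circ|$;
\item the shape of $R$ and the vertex $r(v)$ of $R$ whose chain contains $v^\circ$;
\item for each non-root ancestor $r$ of $r(v)$ in $R$, with parent $w$ in $R$, the residue of $|w|-|z|$ modulo $p_r$.
\end{enumerate}
All depths are measured in $t$. By \eqref{eq:shares}, the record can be written with at most $x\log h+4\log n+C$ bits. We give a fixed length to the first two items, and they determine the length of the third. The label of $v$ is the concatenation of its records for the blocks met by its ancestral line, starting from the root. There is at most one such block for each stage, which gives the announced length.

Let us decode. The last record of $v$ contains $|v|$, so by \eqref{eq:dist} it suffices to find $|u\wedge v|$. The vertex $u\wedge v$ lies in the last block common to the two ancestral lines, which we recognise from the number of its top vertex. In this block, $u\wedge v=u^\circ\wedge v^\circ$. If one of $r(u)$ and $r(v)$ is an ancestor of the other, then $u^\circ$ and $v^\circ$ lie on one ancestral line and $|u\wedge v|=\min\{|u^\circ|,|v^\circ|\}$. Otherwise $u\wedge v$ is the last common ancestor $w$ of $r(u)$ and $r(v)$ in $R$. The two records then give $|w|-|z|$ modulo $p_r$ and modulo $p_{r'}$, for two distinct children $r$ and $r'$ of $w$. By \eqref{eq:shares} we have $p_rp_{r'}\ge h>|w|-|z|\ge0$, so these residues determine $|w|$.
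\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Fix $s>1/\alpha$ and $x\ge2$. By Lemma \ref{lem:tail}, we may choose $K$ finite such that $\Lambda\ge\lambda(x-1)$. Let $J=\lfloor s\ln n/\Lambda\rfloor$.

We first bound the stage of the root. The probability that $T$ is minimal in $A_J$ equals $u_J-(1-\varphi(1-u_J))=\psi(u_J)$, which is $n^{-\alpha s+o(1)}$. By \eqref{eq:fringe} and \eqref{eq:llt}, the mean number of fringe subtrees of $T_n$ which are minimal in $A_J$ and have at most $n/2$ vertices is at most $Cn\psi(u_J)\to0$. Minimal fringe subtrees are disjoint, so with high probability there is at most one of them. In that case either $T_n\notin A_J$ or $R_J(T_n)$ is a single vertex, and the root has stage at most $J$.

We next bound the heights. Let $\rho_h$ be the probability that $T\notin A_{j+1}$ and $T$ has height at least $h$. On this event no subtree of the root is in $A_{j+1}$ and, if $h\ge1$, one of them has height at least $h-1$. Hence $\rho_h\le\varphi'(1-u_{j+1})\rho_{h-1}$ and so
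\[\rho_h\le(1-\e^{-c_{j+1}})^h.\]
This is at most $n^{-4}$ for $h=h_j=\lceil4\e^{c_{j+1}}\ln n\rceil$. By \eqref{eq:fringe}, the probability that for some $j\le J$ a block of stage $j$ in $T_n$ has height at least $h_j$ is at most $(J+1)n^{-3}/\P(W_n=-1)\to0$.

Lemmas \ref{lem:stages} and \ref{lem:scheme} now show that, with high probability,
\[L_{f_n}(T_n)\le\left(\frac{x(\alpha-1)s^2}{2\lambda(x-1)}+\frac{4s}{\lambda(x-1)}+o(1)\right)\ln n\log n.\]
By \eqref{eq:kappa}, the constant is less than $\kappa$ when $x$ is large and $s$ is close to $1/\alpha$.
\end{proof}

\section{The lower bound}\label{sec:lower}

\subsection{An entropy inequality}

We write $\Ent$ for the Shannon entropy, computed with natural logarithms. In the next lemma $X_w$ should be thought of as the length of the edge above $w$, and $U_y$ as the label of $y$.

\begin{lem}\label{lem:entropy}
Let $B$ be a tree whose internal vertices all have two children, and let $g$ denote the depth in $B$. Let $X_w$, for $w$ internal, and $U_y$, for $y$ a leaf, be random variables with finitely many values. Suppose that, whenever $w=y\wedge y'$ for two distinct leaves, $X_w$ is a function of $U_y$, $U_{y'}$ and the variables $X_z$ of the strict ancestors $z$ of $w$. Put $\mathbf X_k=(X_w;g(w)=k)$ and $\mathbf X_{<k}=(\mathbf X_0,\dots,\mathbf X_{k-1})$. Then
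\[\sum_{y\text{ leaf}}2^{-g(y)}\Ent(U_y)\ge\sum_{k\ge0}2^{-k-1}\Ent(\mathbf X_k\mid\mathbf X_{<k}).\]
\end{lem}

\begin{proof}
Turning a leaf $y$ into an internal vertex, with $X_y$ constant and two children which both carry $U_y$, changes neither the hypothesis nor the two sides. We may thus assume that $B$ is complete with height $h$, and name its vertices by binary words. For $0\le k\le h$ and $z\in\{0,1\}^{h-k}$, set
\[\mathbf U^k_z=\left(U_{wz};w\in\{0,1\}^k\right)\qquad\text{and}\qquad e_k=2^{-h}\sum_{z\in\{0,1\}^{h-k}}\Ent\left(\mathbf U^k_z\mid\mathbf X_{<k}\right).\]
The left-hand side in the statement is $e_0$. Let $k<h$ and $z\in\{0,1\}^{h-k-1}$. The vector $\mathbf U^{k+1}_z$ is formed by the entries of $\mathbf U^k_{0z}$ and $\mathbf U^k_{1z}$. It involves one leaf on each side of every vertex at depth $k$, so together with $\mathbf X_{<k}$ it determines $\mathbf X_k$. Therefore
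\begin{align*}
\Ent(\mathbf U^k_{0z}\mid\mathbf X_{<k})+\Ent(\mathbf U^k_{1z}\mid\mathbf X_{<k})
&\ge\Ent(\mathbf U^{k+1}_z\mid\mathbf X_{<k})\\
&=\Ent(\mathbf X_k\mid\mathbf X_{<k})+\Ent(\mathbf U^{k+1}_z\mid\mathbf X_{<k+1}).
\end{align*}
Summing over $z$ gives $e_k\ge2^{-k-1}\Ent(\mathbf X_k\mid\mathbf X_{<k})+e_{k+1}$. We conclude since $e_h\ge0$.
\end{proof}

\subsection{Minimal trees need long labels}

From now on in this section $K=\infty$, so $D=\{\St>x\}$ and $\Lambda\le\lambda(x+1)$ by Lemma \ref{lem:tail}. Fix a decoder $f$ and a number $b\ge0$, and let
\[F=\{t : |t|\le n\text{ and }L_f(t)\le b\}.\]
Every fringe subtree of a tree of $F$ belongs to $F$.

\begin{lem}\label{lem:minimal}
Let $J\ge1$ and let $T^*$ be distributed as $T$ conditioned to be minimal in $A_J$. If
\begin{equation}\label{eq:cond}
(b+2)\ln2+\ln n+c_J\le x\sum_{j<J}c_j,
\end{equation}
then $\P(T^*\in F)\le1/2$.
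\end{lem}

\begin{proof}
We first extract independent lengths from $T^*$. A tree $t\in A_j$ is minimal in $A_{j+1}$ if and only if the root of $R_j(t)$ is the root of $t$ and $R_j(t)$ is minimal in $D$. We define the \emph{skeleton} of such a tree as $R_j(t)$, on each leaf $w$ of which we graft the skeleton of $t_w$, a minimal tree of $A_j$. The only minimal tree of $A_0$ has one vertex and is its own skeleton. We call $R_j(t)$ a \emph{piece of level $j$}, and its internal vertices are said to have level $j$. For a non-root vertex $w$ of the skeleton, $\ell_w$ is the distance in $t$ from $w$ to its parent in the skeleton. We give length $0$ to the root.

The above description of minimality involves only the reduced tree and the chain of its root. Lemma \ref{lem:red} and an induction therefore show that, given the skeleton of $T^*$ and its division into pieces, the lengths of the non-root vertices are independent and geometric. If $w$ has level $j$, then the success probability of $\ell_w$ is $\psi'(u_{j+1})$ or $\psi'(u_j)$, according to whether $w$ is the root of its piece or not. In both cases,
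\begin{equation}\label{eq:atoms}
\text{every value of $\ell_w$ has conditional probability at most $\e^{-c_j}$.}
\end{equation}

Every piece has sharing number larger than $x$. Apply Lemma \ref{lem:dual} to the top piece, then to the pieces grafted on the chosen leaves, and so on. This gives a binary set of leaves of the skeleton, chosen without looking at the lengths; let $B$ be the associated binary tree. In any binary tree the weights $2^{-g(y)}$ of the leaves sum to $1$. It follows that for each $j<J$,
\begin{equation}\label{eq:level}
\sum_{w\text{ internal in $B$, of level }j}2^{-g(w)-1}\ge x.
\end{equation}

Let $\G$ be generated by the skeleton, its division into pieces, and the lengths of all its vertices which are not internal in $B$. We condition on $\G$. The variables $X_w=\ell_w$, for $w$ internal in $B$, remain independent. Suppose that $\rho=\P(T^*\in F\mid\G)$ is positive and let $\Q$ be the law obtained by conditioning further on $T^*\in F$. Fix for each tree of $F$ an $f$-labelling with at most $b$ bits. Under $\Q$, let $U_y$ be the pair formed by the label of the leaf $y$ and its depth in $T^*$. It takes at most $2^{b+1}n$ values. By \eqref{eq:dist}, $U_y$ and $U_{y'}$ determine the depth of $w=y\wedge y'$ in $T^*$. This depth is the sum of the $X_z$ over the ancestors $z$ of $w$ in $B$, plus a $\G$-measurable number. Lemma \ref{lem:entropy} thus applies and gives
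\begin{equation}\label{eq:ent}
(b+1)\ln2+\ln n\ge\sum_k2^{-k-1}\Ent_\Q(\mathbf X_k\mid\mathbf X_{<k}).
\end{equation}

Let $P_k$ be the law of $\mathbf X_k$ given $\G$ only, and write
\[\Ent_\Q(\mathbf X_k\mid\mathbf X_{<k})=\E_\Q\left[-\ln P_k(\mathbf X_k)\right]-\delta_k,\qquad\delta_k=\E_\Q\left[\ln\frac{\Q(\mathbf X_k\mid\mathbf X_{<k})}{P_k(\mathbf X_k)}\right].\]
Each $\delta_k$ is a conditional relative entropy, so is non-negative. Their sum is the relative entropy of the law of $(X_w)_w$ under $\Q$ with respect to its law given $\G$, which is at most $\ln(1/\rho)$. We bound $-\ln P_k$ from below by \eqref{eq:atoms}, which covers all the variables except possibly the one at the root. With \eqref{eq:level} and \eqref{eq:ent}, we obtain
\[(b+1)\ln2+\ln n\ge x\sum_{j<J}c_j-c_J-\frac12\ln\frac1\rho.\]
Under \eqref{eq:cond} this forces $\rho\le1/2$, and we conclude by taking expectations.
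\end{proof}

\subsection{Back to conditioned trees}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
By \eqref{eq:kappa}, we may choose $x$ large and $\varepsilon\in(0,1/\alpha)$ small so that $s=1/\alpha-\varepsilon$ satisfies
\[\frac{x(\alpha-1)s^2}{2\lambda(x+1)}>\kappa.\]
Take $b=\kappa\ln n\log n$ and $J=\lfloor s\ln n/\Lambda\rfloor$. By Lemma \ref{lem:stages}, condition \eqref{eq:cond} holds for large $n$. Given $T\in A_J$, the subtree at the first leaf of $R_J(T)$ is distributed as $T^*$. Lemma \ref{lem:minimal} thus gives, uniformly in $f$,
\[\P(T\notin F)\ge u_J/2=n^{-1/\alpha+\varepsilon+o(1)}.\]

Let $m=\lfloor n^{1-\varepsilon}\rfloor$ and $k=\lfloor a_m\rfloor$, so that $ku_J=n^{\varepsilon(1-1/\alpha)+o(1)}\to\infty$. With probability tending to one, one of the first $k$ trees coded by $(\xi_i)_{i\ge1}$ lies outside $F$. These $k$ codes are complete by time $m$ if $W_m\le-k$, an event whose probability has a positive limit. So $(\xi_1,\dots,\xi_m)$ contains the code of a tree outside $F$ with probability at least some $c>0$.

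The sequence $(\xi_1,\dots,\xi_n)$ contains $\lfloor n/m\rfloor$ disjoint segments of length $m$. On the other hand, if $T_n\in F$, then no cyclic shift of its code contains the code of a tree outside $F$. Hence
\[\P(T_n\in F)\le\frac{(1-c)^{\lfloor n/m\rfloor}}{\P(W_n=-1)}\le\exp(-n^{\varepsilon/2})\]
for large $n$, by \eqref{eq:llt}.
\end{proof}

\section{The average length}\label{sec:av}

We now assume that $\mu$ has variance $\sigma^2\in(0,\infty)$. We rank the children of each vertex by decreasing size of their fringe subtrees, breaking ties by the plane order. The child of rank $1$ is \emph{heavy} and the others are \emph{light}. Let $b(w)$ be the size of the subtree of the child of $w$ of rank $2$, or $0$ if there is none, and set $0\ln0=0$. The following estimate is proved in Appendix \ref{sec:app}. Its constant has the same origin as that in the cost $\frac1\pi n\ln n$ found by Knuth \& Sch\"onhage \cite{KS} for a union algorithm.

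\begin{lem}\label{lem:light}
As $n\to\infty$,
\[\E\Bigg[\sum_{w\in T_n}b(w)\ln b(w)\Bigg]\sim\E\Bigg[\sum_{z\in T_n\text{ light}}|(T_n)_z|\ln|(T_n)_z|\Bigg]\sim\frac{n\ln^2n}{2\pi}.\]
\end{lem}

\subsection{Heavy path labels}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:av}]
Describe the path from the root to $v$ by the sequence $(k_0,i_1,k_1,\dots,i_r,k_r)$: it makes $k_0$ steps to heavy children, one step to a child of rank $i_1\ge2$, then $k_1$ steps to heavy children, and so on. The sequences of two vertices determine their distance. A step to a child of rank $i$ divides the size of the subtree by at least $i$, so $i_1\cdots i_r\le n$ and $r\le\log n$. If each integer is written in binary and preceded by its length, we get a label with
\[\sum_{j=0}^r\log(1+k_j)+O(\log n\log\log n)\]
bits. For $j\ge1$, $k_j$ is at most the height of the subtree of the $j$-th light ancestor of $v$. The mean length of the labels of a tree $t$ with $n$ vertices is thus at most
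\[\frac1n\sum_{z\text{ light}}|t_z|\log(1+\mathrm{height}(t_z))+O(\log n\log\log n).\]
Given its size $m$ and the rest of $T_n$, which together tell whether $z$ is light, the subtree at $z$ is distributed as $T_m$. The mean height of $T_m$ is at most $C\sqrt m$ by \cite{ADJ}, so $\E[\log(1+\mathrm{height}(T_m))]\le\frac12\log m+C$. Since $\sum_{z\text{ light}}|t_z|\le n\log n$, Lemma \ref{lem:light} gives $\Av(T_n)\le(\frac1{4\pi}+o(1))\ln n\log n$.
\end{proof}

\subsection{A random binary subtree}

Lemma \ref{lem:entropy} gives the weight $2^{-g(y)}$ to a leaf $y$. To bound the average length, we build a random binary subtree for which a leaf chosen with these weights is a uniform vertex.

Place a token at the root of $T_n$. Suppose that a token stands at a vertex whose subtree has size $m$ and whose children have subtrees of sizes $m_1\ge m_2\ge\cdots$, completed by zeros. Independently of everything else, the token
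\begin{itemize}
\item stops, with probability $1/m$;
\item splits into two new tokens, placed at the children of ranks $1$ and $2$, with probability $2m_2/m$;
\item moves to the child of rank $1$, with probability $(m_1-m_2)/m$;
\item moves to the child of rank $i\ge3$, with probability $m_i/m$.
\end{itemize}
The tokens form a binary tree $B$, whose leaves are those which stop. Follow one branch of $B$ by tossing a fair coin at each split. The resulting walk in $T_n$ steps to the child of rank $i$ with probability $m_i/m$, for every $i\ge1$. Given $T_n$, it therefore stops at a uniform vertex $V$, and it sees a split at $w$ with probability $2b(w)/n$.

The \emph{size} of a token is that of the subtree at which it is created. Given the sizes of the subtrees of the root of $T_m$, these subtrees are independent conditioned Galton--Watson trees. The tokens thus form a branching process whose types are the sizes. Let $Q_m(k,a,b)$ be the probability that a token of size $m$ makes $k$ moves and then splits into tokens of sizes $a\ge b$. Set $Q_m(a,b)=\sum_kQ_m(k,a,b)$ and
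\[\eta(m)=\sum_{k,a,b}Q_m(k,a,b)\ln\frac{Q_m(a,b)}{Q_m(k,a,b)}.\]
The next lemma, also proved in Appendix \ref{sec:app}, says that the number of moves remains spread over about $\sqrt m$ values when the sizes are known.

\begin{lem}\label{lem:eta}
For every $\varepsilon\in(0,1/24)$ there exists $C$ such that for all $m$,
\[\eta(m)\ge\left(\tfrac12-12\varepsilon\right)\ln m\sum_{a\ge b\ge m^{1-\varepsilon}}Q_m(a,b)-C.\]
\end{lem}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:av}]
Let $f$ be a decoder such that $M=\E[\overline L_f(T_n)]$ is finite, and fix an optimal $f$-labelling $\omega$ of each tree. The word $\omega(V)$ has mean length $M$. A non-negative integer variable with mean $M$ has entropy at most $1+\ln(1+M)$, so
\begin{equation}\label{eq:source}
\Ent(\omega(V))\le M\ln2+1+\ln(1+M).
\end{equation}

Let $\G$ be generated by $B$ and the sizes of all the tokens. For $w$ internal in $B$, let $X_w$ be the number of moves of this token. Given $\G$, these variables are independent, with laws $Q_m(\cdot,a,b)/Q_m(a,b)$ for the relevant sizes. For a leaf $y$, let $U_y$ be the label and the depth of the vertex where it stops. If $w=y\wedge y'$, then by \eqref{eq:dist} $U_y$ and $U_{y'}$ determine the depth at which $w$ splits. This depth is $g(w)$ plus the sum of the $X_z$ over the ancestors $z$ of $w$. We may therefore apply Lemma \ref{lem:entropy} conditionally on $\G$ and take expectations.

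The left-hand side becomes the conditional entropy of $(\omega(V),|V|)$ given $\G$ and the chosen branch. If $n=n_0>n_1>\dots>n_N$ are the sizes of the tokens on this branch, we get
\begin{equation}\label{eq:branch}
\Ent(\omega(V))+\ln n\ge\frac12\,\E\Bigg[\sum_{i=0}^N\eta(n_i)\Bigg].
\end{equation}

At each split, with probability $1/2$ the branch follows the second token, which at least halves the size. Hence $\E[N]\le2\log n$. Call a token of size $m$ \emph{bad} if it stops, or splits with $b<m^{1-\varepsilon}$. After a bad split, the logarithm of the size drops by at least $\varepsilon\ln m$ with probability at least $1/2$. The total drop is at most $\ln n$ and only the last token stops, so
\[\E\Bigg[\sum_{i\text{ bad}}\ln n_i\Bigg]\le(1+2/\varepsilon)\ln n.\]
Lemma \ref{lem:eta} thus yields
\[\E\Bigg[\sum_{i=0}^N\eta(n_i)\Bigg]\ge\left(\tfrac12-12\varepsilon\right)\E\Bigg[\sum_{i=0}^N\ln n_i\Bigg]-O(\ln n).\]
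A split at $w$ is followed by a token of size at least $b(w)$, so by Lemma \ref{lem:light},
\[\E\Bigg[\sum_{i=0}^N\ln n_i\Bigg]\ge\E\Bigg[\sum_{w\in T_n}\frac{2b(w)}{n}\ln b(w)\Bigg]\sim\frac{\ln^2n}{\pi}.\]
Since $\varepsilon$ is arbitrary, \eqref{eq:branch} gives $\Ent(\omega(V))\ge(\frac1{4\pi}-o(1))\ln^2n$, uniformly in $f$. The claim follows from \eqref{eq:source}.
\end{proof}

\section{Uniform random trees}\label{sec:uniform}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
The quantity $L_f(t)$ depends only on the isomorphism class of the unrooted tree $t$. Labelled, plane and binary trees are therefore covered by Theorem \ref{thm:max}, with $\mu$ respectively Poisson, geometric, and uniform on $\{0,2\}$.

Let $\tau_n$ be a uniform unlabelled rooted tree. Panagiotou \& Stufler \cite{PS} construct it from a random subtree $\tau_n'$ by attaching a forest to each vertex, and show that with high probability $|\tau_n'|\ge cn$ and every forest has at most $C\log n$ vertices. When the degrees are unrestricted, the offspring numbers in their Boltzmann sampler are Poisson with mean $1$ and independent of the forests. So, given $|\tau_n'|=m$, the tree $\tau_n'$ is distributed as $T_m$ for this offspring law, up to the order of the children.

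A labelling of $\tau_n$ restricts to one of $\tau_n'$, so Proposition \ref{prop:lower} gives the lower bound. For the upper bound, a vertex $v$ stores $m$, the label given by Proposition \ref{prop:upper} to its last ancestor $v'$ in $\tau_n'$, the forest attached to $v'$, and its own position relative to this forest. With high probability this takes $O(\log n)$ additional bits. From the labels of $u$ and $v$ we compute the distance between $u'$ and $v'$. If it is zero we read the answer in the common forest, and otherwise we add the distances from $u$ to $u'$ and from $v$ to $v'$.

Finally, Stufler \cite{Stufler} proved that the total variation distance between a uniform unlabelled unrooted tree and $\tau_n$, with its root forgotten, tends to zero. This settles the last case.
\end{proof}

\appendix
\section{Estimates on pairs of siblings}\label{sec:app}

We assume that $\sigma^2\in(0,\infty)$ and let $d$ be the greatest common divisor of the support of $\mu$. By the local limit theorem, $\max_k\P(W_m=k)\sim d(2\pi\sigma^2m)^{-1/2}$. The same equivalent holds for $\P(W_m=0)$ along $m\equiv0$ and for $\P(W_m=-1)$ along $m\equiv1$ modulo $d$. Thus $q_m=\P(|T|=m)=\P(W_m=-1)/m$, which vanishes unless $m\equiv1$, satisfies along these values
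\begin{equation}\label{eq:q}
q_m\sim\frac{d}{\sqrt{2\pi\sigma^2}}\,m^{-3/2}\qquad\text{and}\qquad\sum_{a\ge m}q_a\sim\frac{2}{\sqrt{2\pi\sigma^2}}\,m^{-1/2}.
\end{equation}

Let $N_0,N_1,\dots$ be independent, with
\[\P(N_0=y)=\frac{(y+2)(y+1)\mu(y+2)}{\sigma^2}\qquad\text{and}\qquad\P(N_i=y)=(y+1)\mu(y+1)\quad\text{for }i\ge1.\]
Let $Z_k$ be the total size of $N_0+\dots+N_k$ independent copies of $T$. Consider the ordered pairs of distinct siblings in $T$ whose parent has depth $k$ and whose subtrees have sizes $a$ and $b$. Decomposing the tree along the ancestral line of the parent, we see that the expected number of such pairs on the event $|T|=m$ is
\begin{equation}\label{eq:pairs}
\sigma^2q_aq_b\,\P(Z_k=m-a-b-k-1).
\end{equation}
A forest of $y$ trees has size $r\ge1$ with probability $\frac yr\P(W_r=-y)$, and $\P(W_r=-y)\le Cr^{-1/2}\e^{-cy^2/r}$ for all $y\ge0$ by \cite[Lemma 2.1]{Jcut}. Hence
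\begin{equation}\label{eq:Z}
\P(Z_k=r)\le C/r\qquad\text{for all $k\ge0$ and $r\ge1$.}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:light}]
The first sum in the statement is at most the second, so we bound the second from above and the first from below. By \eqref{eq:fringe} and \eqref{eq:pairs} with $k=0$, the mean number of ordered pairs of siblings in $T_n$ with subtrees of sizes $a$ and $b$, the subtrees of the other siblings having total size $z$, is
\begin{equation}\label{eq:pairsn}
n\sigma^2q_aq_b\,\P(Z_0=z)\,\frac{\P(W_{n-a-b-z-1}=0)}{\P(W_n=-1)}.
\end{equation}
Fix $\delta\in(0,1/3)$. By \eqref{eq:q},
\begin{equation}\label{eq:sum}
\sigma^2\sum_{b\le a\le\delta n}q_aq_b\,b\ln b\sim\frac1\pi\sum_{b\le\delta n}\frac{\ln b}{b}\sim\frac{\ln^2n}{2\pi},
\end{equation}
since removing the constraint $a\le\delta n$ while keeping $b\le\delta n$ adds only $O(\ln n)$.

The variable $Z_0$ is distributed as the hitting time of $-N_0$ by an independent copy of $W$. By the strong Markov property,
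\[\sum_z\P(Z_0=z)\,\P(W_{n-a-b-z-1}=0)=\P(W_{n-a-b-1}=-N_0).\]
The ratio of this quantity to $\P(W_n=-1)$ is at most $(1-2\delta)^{-1/2}+o(1)$ when $b\le a\le\delta n$, and always at most $C\sqrt{n/(n-a-b)}$. Each light vertex, with subtree of size $b$, has a heavy sibling with subtree of size $a\ge b$. The pairs with $a>\delta n$ contribute at most
\[Cn\sum_{b\le n}\frac{\ln b}{\sqrt b}\sum_{\delta n<a<n-b}(\delta n)^{-3/2}\sqrt{\frac{n}{n-a-b}}=O(n\ln n).\]
The upper bound follows from \eqref{eq:sum} by letting $\delta\to0$.

For the lower bound, fix $z_0$ and keep only the pairs with $z\le z_0<b<a\le\delta n$. Such a pair consists of the children of ranks $1$ and $2$ of its parent. The last ratio in \eqref{eq:pairsn} is then at least $1-o(1)$ whenever the other factors are non-zero, and the new restrictions on $a$ and $b$ change the left-hand side of \eqref{eq:sum} by $O(1)$. We obtain the lower bound $(\P(Z_0\le z_0)-o(1))\,n\ln^2n/(2\pi)$, and we let $z_0\to\infty$.
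\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:eta}]
Consider the triples $(k,a,b)$ with $a\ge b\ge m^{1-\varepsilon}$ and put $r=m-a-b-k-1$. By \eqref{eq:q} and \eqref{eq:pairs},
\begin{equation}\label{eq:Q}
Q_m(k,a,b)\le\frac{\sigma^2q_aq_b}{q_m}\P(Z_k=r)\le Cm^{-3/2+3\varepsilon}\,\P(Z_k=r).
\end{equation}
Since $\P(N_1\ge1)>0$, it follows from \eqref{eq:q} that $\P(Z_k\le s)\le(1-cs^{-1/2})^k$ for $s\ge1$. For given $b$ and $k$, the value of $r$ determines $a$. The triples with $r\le m^{1-8\varepsilon}$ thus have total mass at most
\[Cm^{-3/2+3\varepsilon}\cdot m\sum_{k\ge0}\P(Z_k\le m^{1-8\varepsilon})\le Cm^{-\varepsilon}.\]
There are at most $m^2$ pairs $(a,b)$, so the triples with $Q_m(a,b)\le m^{-2-\varepsilon}$ have total mass at most $m^{-\varepsilon}$. For the remaining triples, \eqref{eq:Z} and \eqref{eq:Q} give $Q_m(k,a,b)\le Cm^{-5/2+11\varepsilon}$, whence
\[\ln\frac{Q_m(a,b)}{Q_m(k,a,b)}\ge\left(\tfrac12-12\varepsilon\right)\ln m-C.\]
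All the terms of $\eta(m)$ are non-negative and $m^{-\varepsilon}\ln m$ is bounded, so the lemma follows.
\end{proof}

\end{document}
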